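\documentclass[11pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[On the internal energy of the Ising model]{On the internal energy of the antiferromagnetic \\ Ising model on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the clique $K_{d+1}$ has the largest internal energy per vertex in the antiferromagnetic Ising model among all $d$-regular graphs, for every degree $d$ and at every temperature. Disjoint unions of cliques are the only extremal graphs, and the inequality is stable. This settles the two-color case of an upper bound conjectured by Davies, Jenssen, Perkins, and Roberts for the Potts model, who proved it for cubic graphs.

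The result follows from a comparison of distributions: the sum of the spins adjacent to a random vertex is smallest, in the convex order, when the graph is a clique. The proof finds a family of linear constraints on this distribution by resampling the two ends of an edge, and solves the dual of the resulting linear program for all degrees at once.

We do not settle the conjecture for three or more colors. We end by showing which part of the argument survives there.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monochromatic edges in regular graphs}

Let $G$ be a finite simple graph on $n$ vertices. For a coloring $\sigma:V(G)\to[q]$, not necessarily proper, let $m(\sigma)$ be the number of monochromatic edges. The \emph{antiferromagnetic Potts model} at inverse temperature $\beta>0$ is the distribution
\[
\Pr[\sigma]=\frac{e^{-\beta m(\sigma)}}{Z^q_G(\beta)},\qquad Z^q_G(\beta)=\sum_\sigma e^{-\beta m(\sigma)}.
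\]
Its \emph{internal energy} per vertex is
\begin{equation}\label{eq:energy}
U^q_G(\beta)=\frac1n\E m(\sigma)=-\frac1n\bigl(\log Z^q_G(\beta)\bigr)'.
\end{equation}
The case $q=2$ is the antiferromagnetic \emph{Ising model}, and there we drop the superscript. It is a random cut of $G$, which is uniform at $\beta=0$ and concentrates on the maximum cuts as $\beta\to\infty$.

Davies, Jenssen, Perkins, and Roberts~\cite{DJPRpotts} showed that among cubic graphs the internal energy is largest for $K_4$ and smallest for $K_{3,3}$, for all $q$ and $\beta$. They conjectured the corresponding statements in every degree. Davies~\cite{Davies} went on to study the minimum for $d=4$. Our subject is the maximum.

\begin{conj}[\cite{DJPRpotts}]\label{conj:potts}
For every $d$-regular graph $G$, every $q\ge2$, and every $\beta>0$,
\[ U^q_G(\beta)\le U^q_{K_{d+1}}(\beta). \]
\end{conj}

We prove this for the Ising model, with no restriction on the degree or the temperature.

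\begin{theorem}\label{thm:energy}
Let $d\ge1$ and let $G$ be a $d$-regular graph. Then for every $\beta>0$,
\[ U_G(\beta)\le U_{K_{d+1}}(\beta). \]
Equality holds if and only if $G$ is a disjoint union of copies of $K_{d+1}$.
\end{theorem}

The proof for cubic graphs in~\cite{DJPRpotts} uses a linear program with a variable for each possible view of the coloring to depth two around a vertex. The number of such views grows quickly with $d$. Our program has $d+1$ variables, and its dual is solved by a first-order recurrence.

In the limit $\beta\to\infty$, Theorem~\ref{thm:energy} says that a maximum cut of $G$ contains at least as large a fraction of the edges as a maximum cut of $K_{d+1}$. That is classical, and follows by randomly splitting the classes of a proper $(d+1)$-coloring into two nearly equal groups. The argument constructs a large cut, and says nothing about a typical cut at a finite value of $\beta$.

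By \eqref{eq:energy}, Theorem~\ref{thm:energy} is also a statement about partition functions.

\begin{cor}\label{cor:ratio}
For every $d$-regular graph $G$ on $n$ vertices, the ratio
\[ Z_G(\beta)^{1/n}\big/Z_{K_{d+1}}(\beta)^{1/(d+1)} \]
is nondecreasing in $\beta\ge0$. It is strictly increasing unless $G$ is a disjoint union of copies of $K_{d+1}$.
\end{cor}

In particular the ratio is at least $1$. This weaker statement is the Ising instance of the principle that cliques minimize antiferromagnetic partition functions, and we make no claim to it. See Cutler and Radcliffe~\cite{CR} for independent sets, the survey of Zhao~\cite{Zhao} for proper colorings, and Lee and Seo~\cite{LS} for more general models. An inequality between partition functions does not by itself compare their logarithmic derivatives, as Conjecture~\ref{conj:potts} requires.

\subsection{The local field}

From now until Section~\ref{sec:potts} we take $q=2$ and write the two colors as spins $\pm1$. The \emph{local field} at a vertex $v$ is
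\[ h_v=\sum_{u\in N(v)}\sigma_u. \]
In a $d$-regular graph it takes values in $S=\{-d,-d+2,\dots,d\}$. Let $H_G$ be the random variable $h_v$, where $\sigma$ is drawn from the Ising model and $v$ is an independent uniform vertex. We write $K$ for $K_{d+1}$.

Call a function $f:\R\to[0,\infty)$ \emph{admissible} if it is even, $f(0)=0$, and $f(h)/h$ is nondecreasing for $h>0$. Our main result is that a clique minimizes the expectation of every admissible function of the local field.

\begin{theorem}\label{thm:field}
Let $G$ be a $d$-regular graph and let $\beta>0$. Then for every admissible $f$,
\[ \E f(H_G)\ge \E f(H_K). \]
The same inequality holds for every convex function $f:\R\to\R$.
\end{theorem}

Theorem~\ref{thm:energy} comes from the choice $f(h)=h\tanh(\beta h/2)$. This function is admissible but not convex, so the convex order alone would not be enough. The choice $f(h)=h^2$ shows that the clique is also extremal for correlations across two steps, in the opposite direction.

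\begin{cor}\label{cor:corr}
Let $d\ge2$, and let $\theta$ be the expected product of the spins at two distinct vertices of $K_{d+1}$. Let $v$ be a uniform vertex of a $d$-regular graph, and let $u,u'$ be a uniform pair of distinct neighbors of $v$. Then at the same inverse temperature,
\[ \E[\sigma_u\sigma_v]\le\theta\le\E[\sigma_u\sigma_{u'}]. \]
\end{cor}

We prove Theorem~\ref{thm:field} in Section~\ref{sec:proof} and the corollaries in Section~\ref{sec:cor}. In Section~\ref{sec:stability} we show that a graph that comes close to equality consists mostly of cliques.

\section{Lower bounds on the local field}\label{sec:proof}

We use the occupancy method of Davies, Jenssen, Perkins, and Roberts~\cite{DJPRocc,DJPRavg}. One computes a local expectation in two ways to constrain the law of a local random variable, and then optimizes over all laws that obey the constraints. Comparing the view from a vertex with the view from an incident edge goes back to their theorem on matchings~\cite{DJPRocc}. The equation we solve for the dual variables is a Stein equation for the law of $H_K$, in the sense of~\cite{Stein}.

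The proof has two parts. We first define an operator $L$ such that $\E (Lg)(H_G)\ge0$ for every nondecreasing function $g$, with equality for the clique. We then show that each admissible $f$, after subtracting its mean on the clique, is of the form $Lg$ with $g$ nondecreasing.

Put $b=\beta/2$ and $\tau(h)=\tanh(bh)$. An edge $uv$ contributes $(1+\sigma_u\sigma_v)/2$ to $m(\sigma)$, so $\Pr[\sigma]$ is proportional to $\exp(-b\sum_{uv\in E(G)}\sigma_u\sigma_v)$. We need two conditional distributions.

\begin{description}
\item[Fact 1] Given all spins other than $\sigma_v$, the probability that $\sigma_v=s$ is $(1-s\tau(h_v))/2$.
\end{description}
Indeed the two values $s=\pm1$ have relative weights $e^{-bsh_v}$.

\begin{description}
\item[Fact 2] Let $uv$ be an edge, and put $x=h_u-\sigma_v$ and $y=h_v-\sigma_u$. Given all spins other than $\sigma_u$ and $\sigma_v$, the expectation of $\sigma_u-\sigma_v$ is
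\[ R(x,y)=\frac{2\sinh(b(y-x))}{\cosh(b(y-x))+e^{-\beta}\cosh(b(x+y))}. \]
\end{description}
The conditioning determines $x$ and $y$. The four values of $(\sigma_u,\sigma_v)$ then have relative weights $\exp(-b(\sigma_ux+\sigma_vy+\sigma_u\sigma_v))$, and the formula follows. Note that $R(x,y)$ has the sign of $y-x$.

The numbers $x$ and $y$ lie in $T=\{-d+1,-d+3,\dots,d-1\}$. For $h\in S$ let
\[ A(h)=(d+h)(1+\tau(h)),\qquad B(h)=(d-h)(1-\tau(h)). \]
For $g:T\to\R$ define $Lg:S\to\R$ by
\[ (Lg)(h)=A(h)\,g(h-1)-B(h)\,g(h+1). \]
The arguments $\pm(d+1)$ lie outside $T$, but their coefficients $B(d)$ and $A(-d)$ are zero, and we omit those terms.

\begin{lemma}\label{lem:constraint}
Let $G$ be $d$-regular. Independently of $\sigma$, choose a uniform vertex $v$ and a uniform neighbor $u$ of $v$. Put $X=h_u-\sigma_v$ and $Y=h_v-\sigma_u$. Then for every $g:T\to\R$,
\begin{equation}\label{eq:identity}
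\E (Lg)(H_G)=d\,\E\bigl[(g(Y)-g(X))\,R(X,Y)\bigr].
\end{equation}
In particular, $\E (Lg)(H_G)\ge0$ if $g$ is nondecreasing, and $\E (Lg)(H_K)=0$ for every $g$.
\end{lemma}

\begin{proof}
We compute $J=\E[g(Y)(\sigma_u-\sigma_v)]$ twice.

First condition on $v$ and on all spins other than $\sigma_v$, and write $h=h_v$. The neighbor $u$ and the spin $\sigma_v$ are conditionally independent, and exactly $(d+h)/2$ neighbors of $v$ have spin $+1$. By Fact~1 the event $(\sigma_u,\sigma_v)=(1,-1)$ has conditional probability
\[ \frac{d+h}{2d}\cdot\frac{1+\tau(h)}2=\frac{A(h)}{4d}, \]
and on this event $g(Y)(\sigma_u-\sigma_v)=2g(h-1)$. Likewise the event $(\sigma_u,\sigma_v)=(-1,1)$ has conditional probability $B(h)/(4d)$ and gives the value $-2g(h+1)$. The other two outcomes give $0$. Therefore
\begin{equation}\label{eq:vertexview}
J=\frac1{2d}\E (Lg)(H_G).
\end{equation}

Second, since $G$ is regular, $(v,u)$ is uniform over the ordered pairs of adjacent vertices. Exchanging $u$ and $v$ preserves this distribution and exchanges $X$ and $Y$. Hence $J=\E[g(X)(\sigma_v-\sigma_u)]$. We average this with the definition of $J$ and apply Fact~2 to get
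\begin{equation}\label{eq:edgeview}
J=\tfrac12\E\bigl[(g(Y)-g(X))(\sigma_u-\sigma_v)\bigr]=\tfrac12\E\bigl[(g(Y)-g(X))\,R(X,Y)\bigr].
\end{equation}
Equations \eqref{eq:vertexview} and \eqref{eq:edgeview} give \eqref{eq:identity}.

If $g$ is nondecreasing, the product on the right of \eqref{eq:identity} is never negative. In a clique, $X$ and $Y$ both equal the sum of the spins outside $\{u,v\}$, so the product is always zero.
\end{proof}

The next lemma supplies the dual solution. Its proof uses no information about $\E f(H_K)$ other than its sign, and this is why it works uniformly in $d$ and $\beta$.

\begin{lemma}\label{lem:dual}
Let $f$ be admissible and not identically zero on $S$, and put $F=\E f(H_K)$. Then there is a strictly increasing function $g:T\to\R$ such that
\begin{equation}\label{eq:stein}
(Lg)(h)=f(h)-F\qquad\text{for all }h\in S.
\end{equation}
\end{lemma}

\begin{proof}
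We begin with existence. The linear map $L:\R^T\to\R^S$ is injective. To see this, suppose that $Lg=0$. The equation at $h=d$ gives $g(d-1)=0$. Since $A(h)>0$ for $h>-d$, the equations at $h=d-2,d-4,\dots,-d+2$ then show in turn that every other value of $g$ is zero.

The image of $L$ therefore has dimension $|T|=d$. By Lemma~\ref{lem:constraint} it lies in the space of functions $\varphi:S\to\R$ with $\E\varphi(H_K)=0$, which has dimension $|S|-1=d$. The two spaces are equal, so \eqref{eq:stein} has a unique solution $g$.

This solution is odd. Indeed $A(-h)=B(h)$, so the function $\tilde g(y)=-g(-y)$ satisfies $(L\tilde g)(h)=(Lg)(-h)$. As $f$ is even, $\tilde g$ also solves \eqref{eq:stein}, and so $\tilde g=g$.

We turn to monotonicity. Every element of $S$ is a value of $H_K$ with positive probability, so $F>0$. For $h\in S$ with $h>0$ we have
\[ A(h)-B(h)=2(h+d\tau(h))>0, \]
and we define
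\begin{equation}\label{eq:rho}
\rho(h)=\frac{f(h)-F}{A(h)-B(h)}
=\frac{f(h)}{h}\cdot\frac{1}{2\bigl(1+d\,\tau(h)/h\bigr)}-\frac{F}{2(h+d\tau(h))}.
\end{equation}
The function $\tau$ is concave on $[0,\infty)$ and vanishes at $0$, so $\tau(h)/h$ is nonincreasing. The first term on the right of \eqref{eq:rho} is thus a product of two nonnegative nondecreasing functions. The term subtracted from it is strictly decreasing, because $F>0$. Hence $\rho$ is strictly increasing on the positive elements of $S$.

At $h=d$, equation \eqref{eq:stein} reads $g(d-1)=\rho(d)$. For $0<h<d$ it reads
\begin{equation}\label{eq:average}
g(h-1)=(1-\kappa(h))\,\rho(h)+\kappa(h)\,g(h+1),\qquad\text{where }\kappa(h)=\frac{B(h)}{A(h)}\in(0,1).
\end{equation}
We show by downward induction that $g(h-1)\ge\rho(h)$ for every positive $h\in S$. This holds at $h=d$. If $0<h<d$ and it holds at $h+2$, then
\[ g(h+1)\ge\rho(h+2)>\rho(h). \]
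By \eqref{eq:average}, $g(h-1)$ is a proper weighted average of $\rho(h)$ and $g(h+1)$, so
\[ \rho(h)<g(h-1)<g(h+1). \]
This completes the induction. It also shows that $g(h-1)<g(h+1)$ for every $h\in S$ with $0<h<d$.

Since $g$ is odd, the same inequality holds for $-d<h<0$. The value $h=0$ occurs only when $d$ is even. There \eqref{eq:stein} reads $d(g(-1)-g(1))=-F$, so $g(-1)<g(1)$. We have now compared every pair of consecutive elements of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $f$ be admissible. If $f$ vanishes on $S$ there is nothing to prove. Otherwise take $g$ from Lemma~\ref{lem:dual}. By Lemma~\ref{lem:constraint},
\begin{equation}\label{eq:gap}
\E f(H_G)-\E f(H_K)=\E (Lg)(H_G)=d\,\E\bigl[(g(Y)-g(X))\,R(X,Y)\bigr]\ge0.
\end{equation}

Now let $f$ be convex, and put $f_0(h)=\frac12(f(h)+f(-h))-f(0)$. This function is even and convex and vanishes at $0$, so it is admissible. Reversing all spins preserves the Ising model, so $H_G$ and $H_K$ are symmetric about $0$. Therefore
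\[ \E f(H_G)-\E f(H_K)=\E f_0(H_G)-\E f_0(H_K)\ge0.\qedhere \]
\end{proof}

We can now deduce the inequality in Theorem~\ref{thm:energy}. The case of equality is treated in Section~\ref{sec:stability}.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
A vertex $v$ lies in $(d+\sigma_vh_v)/2$ monochromatic edges, so $m(\sigma)=\frac14\sum_v(d+\sigma_vh_v)$. By Fact~1, $\E[\sigma_vh_v]=-\E[h_v\tau(h_v)]$. It follows that
\begin{equation}\label{eq:energyfield}
U_G(\beta)=\frac d4-\frac14\E\bigl[H_G\,\tau(H_G)\bigr].
\end{equation}
The function $f(h)=h\tau(h)$ is admissible because $\tau$ is odd and increasing. Theorem~\ref{thm:field} now gives $U_G(\beta)\le U_K(\beta)$.
\end{proof}

\section{Partition functions and correlations}\label{sec:cor}

In this section we derive the two corollaries from the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The ratio equals $1$ at $\beta=0$. By \eqref{eq:energy} its logarithm is
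\[
\frac1n\log Z_G(\beta)-\frac1{d+1}\log Z_K(\beta)=\int_0^\beta\bigl(U_K(t)-U_G(t)\bigr)\,dt.
\]
By Theorem~\ref{thm:energy} the integrand is nonnegative, and it is positive for all $t>0$ unless $G$ is a disjoint union of copies of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corr}]
Expanding $m(\sigma)$ and $h_v^2$ in terms of the spins gives
\[
U_G(\beta)=\frac d4\bigl(1+\E[\sigma_u\sigma_v]\bigr),\qquad \E H_G^2=d+d(d-1)\E[\sigma_u\sigma_{u'}].
\]
In $K$ both correlations equal $\theta$. The first inequality is therefore Theorem~\ref{thm:energy}, and the second is Theorem~\ref{thm:field} with $f(h)=h^2$.
\end{proof}

\section{Unions of cliques}\label{sec:stability}

The Ising model is independent across components. So if $G$ is a disjoint union of copies of $K_{d+1}$, then $H_G$ has the same law as $H_K$, and equality holds in Theorems~\ref{thm:energy} and~\ref{thm:field}. Because \eqref{eq:gap} is an exact formula for the difference, it also gives a quantitative converse.

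\begin{prop}\label{prop:stability}
Let $d\ge1$ and $\beta>0$, and let $f$ be admissible and not identically zero on $S$. There is a constant $c=c(d,\beta,f)>0$ with the following property. If $G$ is $d$-regular and a fraction $\eta$ of its vertices lie in components other than $K_{d+1}$, then
\[ \E f(H_G)\ge\E f(H_K)+c\eta. \]
\end{prop}

\begin{proof}
If $d=1$ then $\eta=0$, so assume $d\ge2$. Take $g$ from Lemma~\ref{lem:dual}, and let $\gamma>0$ be the smallest difference between two of its consecutive values. It depends only on $d$, $\beta$, and $f$.

Distinct $x,y\in T$ satisfy $|x-y|\ge2$ and $|x\pm y|\le2d$. For such $x$ and $y$, the formula in Fact~2 gives
\begin{equation}\label{eq:pointwise}
(g(y)-g(x))\,R(x,y)\ge\gamma\,\frac{\sinh\beta}{\cosh(\beta d)}.
\end{equation}

It remains to bound $\Pr[X\ne Y]$ from below. If every neighbor $u$ of $v$ has the same closed neighborhood as $v$, then $N[v]$ is a component isomorphic to $K_{d+1}$. So for the random pair $(v,u)$ we have $N[u]\ne N[v]$ with probability at least $\eta/d$.

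Fix such a pair. The two closed neighborhoods have the same size, so there is a vertex $w\in N(u)\setminus N[v]$. Reversing $\sigma_w$ changes $X$ and does not change $Y$. Given all the other spins, at least one value of $\sigma_w$ therefore makes $X\ne Y$. By Fact~1, that value has probability at least $(1-\tau(d))/2=1/(1+e^{\beta d})$. Combining this with \eqref{eq:gap} and \eqref{eq:pointwise}, we may take
\[ c=\frac{\gamma\sinh\beta}{(1+e^{\beta d})\cosh(\beta d)}.\qedhere \]
\end{proof}

Taking $f(h)=h\tau(h)$ and using \eqref{eq:energyfield}, we obtain
\[ U_G(\beta)\le U_{K_{d+1}}(\beta)-c\eta/4. \]
The inequality in Theorem~\ref{thm:energy} is thus strict whenever $\eta>0$, which completes the proof of that theorem.

\section{On three or more colors}\label{sec:potts}

Our argument does not prove Conjecture~\ref{conj:potts} for $q\ge3$. The local field is then replaced by the vector that records how many neighbors have each color. These vectors have no natural linear order, so the induction in Lemma~\ref{lem:dual} has no direct counterpart.

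The constraint of Lemma~\ref{lem:constraint} with $g$ linear does extend to all $q$. It compares the two outer quantities in Corollary~\ref{cor:corr}.

\begin{prop}\label{prop:potts}
Let $d,q\ge2$ and $\beta>0$, and draw $\sigma$ from the Potts model on a $d$-regular graph. Choose $v,u,u'$ as in Corollary~\ref{cor:corr}. Then
\[ \Pr[\sigma_u=\sigma_v]\le\Pr[\sigma_u=\sigma_{u'}], \]
with equality for $K_{d+1}$.
\end{prop}

\begin{proof}
Let $\sigma^*$ be obtained from $\sigma$ by exchanging the colors of $u$ and $v$, and put $D=m(\sigma^*)-m(\sigma)$. For fixed $u$ and $v$, the exchange is an involution that reverses the sign of $D$, and $\Pr[\sigma^*]=e^{-\beta D}\Pr[\sigma]$. Hence
\[ \E D=\tfrac12\E\bigl[D(1-e^{-\beta D})\bigr]\ge0. \]
The edge $uv$ contributes nothing to $D$. The other $d-1$ edges at $v$ contribute
\[ (d-1)\bigl(\Pr[\sigma_{u'}=\sigma_u]-\Pr[\sigma_{u'}=\sigma_v]\bigr) \]
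to $\E D$, and by symmetry so do the other edges at $u$. Since $(v,u')$ and $(v,u)$ have the same distribution, the inequality follows. In a clique, all pairs of distinct vertices are equally likely to share a color.
\end{proof}

Conjecture~\ref{conj:potts} asserts that the left side in Proposition~\ref{prop:potts} is at most its value on the clique. Corollary~\ref{cor:corr} shows that for two colors this value lies between the two sides. It would be interesting to know whether it does so for every $q$.

\end{document}
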